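\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cp}{\operatorname{Cap}}

\title[Metawires]{The equivalent media generated by bubbles on a curve: metawires and the failure of Foldy's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bubbly media, Foldy--Lax approximation, effective medium theory, metawires, random media}

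\begin{document}

\begin{abstract}
We study acoustic scattering by identical Minnaert bubbles placed on a closed curve, with $n$ bubbles per unit length, and we determine the equivalent medium as $n\to\infty$. The scaling that produces volumetric metamaterials and metascreens leaves the curve invisible. The wire acts only in a frequency window whose distance from the Minnaert resonance carries an extra factor $\log n$. In this window, regularly distributed bubbles converge to a $\delta$-interaction supported on the curve.

For independent, uniformly distributed bubbles, the window moves again, by a term $\log\log n$, and the coupling constant acquires the imaginary part $-1/2$, whatever the curve and the bubbles. Thus the equivalent wire absorbs, contrary to Foldy's law. We prove this for bubbles with arbitrarily small losses, and for frequency averages of lossless bubbles. In the lossless case we also compute the fluctuations, which do not vanish. The absorption is caused by resonant pairs. It disappears when the minimum distance exceeds the threshold $1/(2n\log n)$.
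\end{abstract}
\maketitle

\section{Introduction}

Gas bubbles resonate at wavelengths much larger than their size, which makes them natural building blocks for acoustic metamaterials. Ammari, Challa, Choudhury and Sini \cite{ACCS1} derived a point-interaction approximation for clusters of bubbles, with the aim of generating Dirac-type potentials on domains, surfaces and curves. They treated domains and surfaces in \cite{ACCS2}. Curves, that is metawires, were left open, and they are the subject of this work.

Let $B\subset\R^3$ be a bounded Lipschitz domain with connected complement, containing the origin. The bubbles are $D_j=z_j+aO_jB$, $j\in\mathbb Z/M\mathbb Z$, where the $O_j$ are arbitrary rotations. The density $\rho$ and the bulk modulus $k$ equal $\rho_0$ and $k_0$ in the background. In the bubbles they equal $\rho_b$ and $k_b(1-i\zeta)$, where
\[
\rho_b=C_\rho a^2\rho_0,\qquad k_b=C_ka^2k_0,
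\]
the constants $C_\rho,C_k>0$ are fixed, and $\zeta\ge0$ measures the losses. We consider the problem
\begin{equation}\label{model}
\nabla\cdot(\rho^{-1}\nabla u)+\omega^2k^{-1}u=0\ \text{ in }\R^3,\qquad u=e^{i\kappa_0x\cdot\theta}+u^s,
\end{equation}
where $\kappa_0=\omega\sqrt{\rho_0/k_0}$ and $u^s$ is radiating. Its far field is defined by $u^s=|x|^{-1}e^{i\kappa_0|x|}u^\infty(\hat x,\theta)+O(|x|^{-2})$. The scattering operator on $L^2(\mathbb S^2)$ is
\[
(S_M\psi)(\hat x)=\psi(\hat x)+\frac{i\kappa_0}{2\pi}\int_{\mathbb S^2}u^\infty(\hat x,\theta)\psi(\theta)\,d\theta .
\]
It is a contraction, and it is unitary if $\zeta=0$; see \cite{CK}.

Let $\cp(B)$ be the capacitance of $B$, normalized to be $4\pi$ for the unit ball. The Minnaert frequency $\omega_*$, which does not depend on $a$ (see \cite{AFGLZ}), and the detuning $\alpha$ are given by
\begin{equation}\label{alpha}
\omega_*^2=\frac{k_b\cp(B)}{\rho_0a^2|B|},\qquad
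\alpha=\frac1{a\cp(B)}\Big(\frac{\omega_*^2(1-i\zeta)}{\omega^2}-1\Big).
\end{equation}
We set $\kappa_*=\omega_*\sqrt{\rho_0/k_0}$ and $\Phi_\kappa(x,y)=e^{i\kappa|x-y|}/(4\pi|x-y|)$.

\begin{definition}\label{def}
Let $\gamma:\T=\R/L\mathbb Z\to\R^3$ be a simple closed $C^2$ curve parametrized by arclength. We write $|s-s'|$ for the distance in $\T$. The centers are $z_j=\gamma(s_j)$, listed in cyclic order, and
\[
n:=M/L,\qquad d:=\min_{j\ne l}|s_j-s_l|.
\]
We consider two kinds of distributions as $M\to\infty$. To each we attach a number $\Lambda$ and a shift $\sigma$.
\begin{enumerate}
\item \emph{Regular wires.} We assume that $aM\log M\to0$, that $\max_j|s_j-j/n|\to0$, and that $C^{-1}\le n(s_{j+1}-s_j)\le C$. We also assume that the numbers
\[
W_j:=\sum_{l\ne j}\frac1{4\pi n|s_j-s_l|}-\frac1{2\pi}\log\frac M2
\]
are uniformly bounded. The step function equal to $W_j$ on $[j/n,(j+1)/n)$ then converges weakly-$*$ along a subsequence, and we assume that it converges, with limit $W$. We put
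\[
\Lambda:=\frac1{2\pi}\log n,\qquad\sigma:=-W .
\]
\item \emph{Random wires.} Let $e_j$ be independent exponential variables of mean one, let $\tau=\tau(M)\ge0$, and put
\[
g_j:=\tau+(1-\tau)e_j,\qquad\Theta:=\frac1M\sum_jg_j,\qquad s_{j+1}-s_j:=\frac{g_j}{n\Theta}.
\]
We assume that $2\tau\log n\to c\in[0,\infty)$ with $c\ne1$, and that $aM=o\big((\tau+M^{-1})^2\big)$. We put
\begin{equation}\label{sigma}
\Lambda:=\frac1{2\pi}\log(2n\log n),\qquad
\sigma:=\frac1{2\pi}\log|c-1|-\frac i2\,\mathbf 1_{c<1}.
\end{equation}
\end{enumerate}
In both cases the \emph{reduced detuning} $\beta$ is defined by $\alpha=n(\Lambda+\beta)$.
\end{definition}

In a random wire, $s_0$ is arbitrary and independent of the gaps. If $\tau=0$ and $s_0$ is uniform, the centers are \emph{$M$ independent uniform points on the curve}, and $\sigma=-i/2$. If $\tau>0$, the minimum distance is about $\tau/n$. Our estimates do not depend on the origin of arclength, so we take $s_0=0$. The bubbles overlap with probability tending to zero, and on that event we put $u^\infty=0$.

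For large $M$, each $\beta$ with $\im\beta\le0$ determines a real frequency $\omega$ and a loss $\zeta\geq 0$, and we write $S_M(\beta)$ for the scattering operator. Real values of $\beta$ correspond to lossless bubbles.

We now describe the limiting problem. For Lipschitz $\phi$, let
\[
\cQ\phi(s):=\lim_{\epsilon\to0}\Big[\int_{|s-s'|>\epsilon}\Phi_{\kappa_*}(\gamma(s),\gamma(s'))\phi(s')\,ds'+\frac{\log\epsilon}{2\pi}\phi(s)\Big],
\]
and denote by $\cQ$ also its closure in $L^2(\T)$. Put $f_\theta(s)=e^{i\kappa_*\theta\cdot\gamma(s)}$ and $H\psi=\int_{\mathbb S^2}f_\theta\psi(\theta)\,d\theta$. The $\delta$-interaction on the curve with coupling $b$ generates the scattered field
\[
\int_\T\Phi_{\kappa_*}(x,\gamma(s))\phi(s)\,ds,\qquad\text{where }(b-\cQ)\phi=f_\theta;
\]
see \cite{BFKLR}. This equation is uniquely solvable for every $b\in L^\infty(\T)$ with $\im b\le0$ (Lemma \ref{limit}). The corresponding far field and scattering operator are
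\[
u_b^\infty(\hat x,\theta)=\frac1{4\pi}\big((b-\cQ)^{-1}f_\theta,f_{\hat x}\big),\qquad
S_b=I+\frac{i\kappa_*}{8\pi^2}H^*(b-\cQ)^{-1}H .
\]
Our main results are collected in the following theorem.

\begin{theorem}\label{main}
Let $\cI\subset\R$ be a bounded interval and let $\psi\in L^2(\mathbb S^2)$. The following limits hold as $M\to\infty$. For random wires they hold in probability.
\begin{enumerate}
\item For a regular wire and every $\beta$ with $\im\beta\le0$, in particular for every real $\beta$,
\begin{equation}\label{conv}
\sup_{\hat x,\theta}\big|u^\infty(\hat x,\theta)-u^\infty_{\beta+\sigma}(\hat x,\theta)\big|\to0 .
\end{equation}
\item For a random wire, \eqref{conv} holds for every $\beta$ with $\im\beta<0$.
\item For a lossless random wire and every polynomial $P$,
\begin{equation}\label{weak}
\Big\|\int_\cI\big[P(S_M(\beta))-P(S_{\beta+\sigma})\big]\,d\beta\Big\|\to0 .
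\end{equation}
The fluctuations satisfy
\begin{equation}\label{fluct}
\int_\cI\|S_M(\beta)\psi-S_{\beta+\sigma}\psi\|^2d\beta\to
\frac{\kappa_*|\im\sigma|}{4\pi^2}\int_\cI\|(\beta+\sigma-\cQ)^{-1}H\psi\|^2d\beta .
\end{equation}
\item Outside the window, both kinds of wires are invisible: if $\beta_M$ is real, $|\beta_M|\to\infty$ and $aM\beta_M\to0$, then
\[
\int_\cI\|S_M(\beta_M+\beta)\psi-\psi\|^2d\beta\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Foldy's rule \cite{Foldy} replaces the field acting on a bubble by the mean field. On a curve, this field diverges logarithmically. Any cut-off of the divergence gives lossless bubbles a real limiting coupling, since the radiative damping of a single bubble contributes only $O(1/n)$. By part (2), for $c<1$ the true coupling keeps the imaginary part $-1/2$ when the losses are sent to zero after $M\to\infty$.

By part (3), there is a sharp transition at the minimum distance $1/(2n\log n)$. If $c>1$, a lossless wire homogenizes in mean square over the frequency. If $c<1$ and $H\psi\ne0$, the limit in \eqref{fluct} is positive. Then no subsequence of $S_M(\cdot)\psi$ converges in measure, because its limit would have to be the weak limit $S_{\beta+\sigma}\psi$.

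The effect is large. For a circle of radius $r$, the constant function is an eigenfunction of $\cQ$, and its eigenvalue $q$ satisfies $\im q=\frac14\int_0^{2\kappa_*r}J_0(x)\,dx$. On $\psi=H^*1$, the operator $S_b$ acts as multiplication by $(b-\bar q)/(b-q)$. For $b=\re q-i/2$, this factor tends to $1/3$ as $\kappa_*r\to\infty$. The equivalent wire of a large lossless ring therefore absorbs $8/9$ of this incident wave.
\end{remark}

\begin{remark}
Part (3) concerns frequency averages. We do not prove convergence for identical lossless random bubbles at one prescribed real frequency. A single-frequency statement does follow if one allows an arbitrarily small spread of the moduli, by Lloyd's argument \cite{Lloyd}.

Indeed, fix $\beta$ with $\im\beta<0$, let $(\omega,\zeta)$ be the corresponding pair, and put $\chi=1/(k_b(1-i\zeta))$. Give the $j$-th bubble the \emph{real} compressibility $\re\chi+X_j\im\chi$, where the $X_j$ are independent standard Cauchy variables. All these numbers are positive with probability tending to one if $aM^2\to0$. The scattering operator is a holomorphic contraction in each compressibility on the closed upper half-plane. By Poisson's formula, its average over the $X_j$ is $S_M(\beta)$. By part (2), the ensemble mean of this unitary operator tends to $S_{\beta+\sigma}$, and its variance on $\psi$ tends to $\|\psi\|^2-\|S_{\beta+\sigma}\psi\|^2$. For $c<1$ and $H\psi\neq0$, this variance does not vanish with the spread.
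\end{remark}

In the notation $M\sim a^{-s}$ of \cite{ACCS1}, the theorem covers every $s\in(0,1)$ for regular wires and for random wires with, say, $\tau=(\log n)^{-2}$. It covers $s<1/3$ for unconstrained independent points. No invertibility hypothesis is made. The regime $s+h_1=1$, which generates metamaterials and metascreens in \cite{ACCS2}, corresponds to bounded $\alpha/n$. It falls under part (4), and so does the Minnaert frequency itself.

For equally spaced bubbles, $W=\gamma_E/2\pi$, where $\gamma_E$ is Euler's constant. If $M$ is even and $ns_j=j+\frac12(-1)^ju(j/n)$ with $u:\T\to[0,1)$ continuous, then dominated convergence gives
\[
2\pi W=\gamma_E+\sum_{m=1,3,5,\dots}\frac{u^2}{m(m^2-u^2)} .
\]
Hence every continuous real coupling $\beta-W$ can be generated with identical bubbles.

The effective medium theory of bubbly liquids goes back to \cite{Foldy,CMPT}. It was justified in volumes near the resonance by Ammari and Zhang \cite{AZ}, and in volumes and on surfaces in \cite{ACCS2}. For point interactions, see \cite{FHT,CCF}, and \cite{EN} for curves in the plane. In all these works the limit is the one predicted by Foldy's rule. The $\delta$-interactions on curves in $\R^3$ are studied in \cite{Teta,EK,BFKLR}. To our knowledge they had not been derived from point scatterers or bubbles. The shift of the resonance in periodic lines of bubbles is classical in acoustics \cite{Weston,Twersky}, and a logarithmic symbol governs the infinite periodic chain of \cite{ABQU}.

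Repeated scattering inside pairs is a well-known correction of second order in the density; see for instance \cite{MCD}. On a curve it enters at leading order. Absorption in the homogenization of a lossless medium was found by Bouchitt\'e, Bourel and Manca \cite{BBM} for rods whose individual resonances are continuously distributed. Here the resonators are identical, and only their positions are random.

Section \ref{brief} explains the ideas of the proof. Section \ref{core} proves Theorem \ref{main}, using several auxiliary results that are established in Section \ref{aux}.

\section{A brief description of the proof}\label{brief}

We first reduce \eqref{model} to the Foldy--Lax system $(\Lambda+\beta-K_M)h=f_\theta$, where $h_j/n$ is the strength of the $j$-th bubble. The error is small in operator norm. The entries of $K_M$ behave like $1/(4\pi|j-l|)$, so its row sums grow like $\frac1{2\pi}\log n$. For a regular wire we subtract the row sums. What remains is a graph Laplacian that controls a logarithmic derivative, and this gives compactness.

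For independent points the row sums have infinite mean, and a different mechanism takes over. Measure lengths in units of $1/n$ and put $\lambda=4\pi(\Lambda+\beta)\approx2\log n$. Under an exciting field of size $\lambda$, an isolated bubble has amplitude $1$. Two bubbles at distance $g$ each have amplitude
\[
\frac{\lambda}{\lambda-1/g}=1+\frac1\lambda\cdot\frac1{g-1/\lambda}.
\]
Thus a neighbor contributes $(g-1/\lambda)^{-1}$ in place of $1/g$. Formally, the mean row sum becomes
\[
2\int_0^{M/2}\frac{dg}{g-1/\lambda}=2\log\frac M2+2\log|\lambda|+2\pi i+o(1).
\]
This explains both the second logarithm and the imaginary part in \eqref{sigma}. Only a fraction $|\lambda|^{-2}$ of the bubbles resonate, but their amplitude is of order $|\lambda|$, so they carry a fixed share of the energy.

To make this rigorous we construct an approximate solution, in the spirit of the correctors of homogenization theory. We solve the system exactly on clusters of very close bubbles and add one correction for their neighbors. Clusters of three or more bubbles are controlled by averaging over dilations, a variant of Wegner's argument \cite{Wegner}. This treats $\im\beta<0$. We then reach real $\beta$ by deforming a contour, as in the optical model of nuclear scattering (see \cite{MPS}).

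\section{Proof of Theorem \ref{main}}\label{core}

We equip $\mathbb C^M$ with the product $(h,h')=\frac1n\sum_jh_j\overline{h_j'}$. For a function $\phi$ on $\T$, we write $\phi^M$ for the vector with entries $\phi_j=\phi(j/n)$. The constants $C$ never depend on $M$ or $a$.

\subsection{The algebraic system}
Let $K_M$ be the matrix with entries $\frac1n\Phi_{\kappa_*}(z_j,z_l)$ for $j\ne l$, and $i\kappa_*/(4\pi n)$ on the diagonal. The kernel $\sin(\kappa_*|x-y|)/|x-y|$ is positive semidefinite, so $\im K_M\ge0$. Therefore
\begin{equation}\label{diss}
\|(z-K_M)^{-1}\|\le|\im z|^{-1}\qquad\text{for }\im z<0 .
\end{equation}
In the next proposition we also allow complex frequencies with $\im\omega>0$, provided that $\zeta=0$.

\begin{proposition}\label{red}
Let $0\le\zeta\le1$, assume that $\|(\alpha/n-K_M)^{-1}\|\le C_0$, and put
\[
\varepsilon:=\frac1n+\frac a{nd^2}+|\omega-\omega_*|+\max_j|s_j-j/n| .
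\]
If $\varepsilon$ is small enough in terms of $C_0$, then the bubbles are disjoint and, uniformly in $\hat x$ and $\theta$,
\[
u^\infty(\hat x,\theta)=\frac1{4\pi}\big((\alpha/n-K_M)^{-1}f_\theta^M,f_{\hat x}^M\big)+O(\varepsilon).
\]
\end{proposition}

The proof is in Section \ref{pf-red}. For regular wires, $\varepsilon\to0$ in all the situations of the theorem. For random wires, $\varepsilon\to0$ in probability. This follows from the law of large numbers, from the bound $\min_jg_j\ge\tau+\frac12\min_je_j$, and from the fact that $M\min_je_j$ is exponential of mean one.

The functions $f_\theta$ form a compact subset of $C(\T)$. Hence \eqref{conv} follows once we know that $(\Lambda+\beta-K_M)^{-1}$ is uniformly bounded and that
\begin{equation}\label{goal}
\big((\Lambda+\beta-K_M)^{-1}f^M,\tilde f^M\big)\to\big((\beta+\sigma-\cQ)^{-1}f,\tilde f\big)\qquad\text{for all }f,\tilde f\in C(\T).
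\end{equation}

\subsection{The limiting equation}
Define
\[
\cL\phi(s):=\int_\T\frac{\phi(s)-\phi(s')}{4\pi|s-s'|}\,ds',\qquad
\cR(s,s'):=\Phi_{\kappa_*}(\gamma(s),\gamma(s'))-\frac1{4\pi|s-s'|}.
\]
Since $|\gamma(s)-\gamma(s')|=|s-s'|+O(|s-s'|^3)$, the kernel $\cR$ is continuous, with value $i\kappa_*/4\pi$ on the diagonal. We denote by $\cR$ also the integral operator with this kernel, and by $\cR_M$ the matrix with entries $\frac1n\cR(s_j,s_l)$. By the definition of $\cQ$,
\begin{equation}\label{Q}
\cQ=-\cL+\frac1{2\pi}\log\frac L2+\cR .
\end{equation}

\begin{lemma}\label{limit}
The operator $\cL$ is self-adjoint with compact resolvent, and the trigonometric polynomials form a core. If $b\in L^\infty(\T)$ and $\im b\le0$, then $b-\cQ$ has a bounded inverse. If moreover $b$ is constant, then
\begin{equation}\label{energy}
\|\psi\|^2-\|S_b\psi\|^2=\frac{\kappa_*|\im b|}{4\pi^2}\|(b-\cQ)^{-1}H\psi\|^2 .
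\end{equation}
\end{lemma}

The proof is in Section \ref{pf-limit}.

\subsection{Regular wires}
We identify $h\in\mathbb C^M$, isometrically, with the step function equal to $h_j$ on $[j/n,(j+1)/n)$. With $(\cL_Mh)_j:=\sum_{l\ne j}(h_j-h_l)/(4\pi n|s_j-s_l|)$, we have
\[
\Gamma_M:=\Lambda+\beta-K_M=\cL_M+\beta-\operatorname{diag}(W_j)-\frac1{2\pi}\log\frac L2-\cR_M .
\]

Suppose that, along a subsequence, $h^{(M)}$ is bounded and $\Gamma_Mh^{(M)}\to f$ in $L^2(\T)$. Then $(\cL_Mh^{(M)},h^{(M)})$ is bounded. Let $\hat h_m$, $-M/2<m\le M/2$, be the coefficients of $h$ in the orthonormal discrete Fourier basis. Since $n|s_j-s_l|\le C|j-l|$, where $|j-l|$ is the cyclic distance,
\[
(\cL_Mh,h)\ge C^{-1}\sum_m\mu_m|\hat h_m|^2,\qquad
\mu_m:=\sum_{1\le k<M/2}\frac{1-\cos(2\pi mk/M)}k .
\]
Keep only the terms with $k\ge M/|m|$. The sum of the corresponding cosine terms is bounded, by Abel summation. Hence $\mu_m\ge\log|m|-C$, and a subsequence of $h^{(M)}$ converges strongly in $L^2(\T)$ to some $\phi$.

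Let $\chi$ be a trigonometric polynomial. The quotient $(\chi(s)-\chi(s'))/|s-s'|$ is bounded, and it is continuous off the diagonal. By convergence of Riemann sums, $\cL_M(\chi(s_j))_j\to\cL\chi$ uniformly. We test the equation against $(\chi(s_j))_j$ and pass to the limit, using the symmetry of $\cL_M$ and the weak-$*$ convergence of the $W_j$. By \eqref{Q} and the core property, we obtain $(\beta-W-\cQ)\phi=f$.

If the inverses $\Gamma_M^{-1}$ did not exist or were not uniformly bounded for large $M$, we could take $\|h^{(M)}\|=1$ and $f=0$. This contradicts Lemma \ref{limit}. Applying the same argument to $h^{(M)}=\Gamma_M^{-1}f^M$ now gives \eqref{goal}, and part (1) is proved.

\subsection{Random wires with losses}\label{lossy}
Fix $\beta$ with $\im\beta<0$, and put $\lambda:=4\pi(\Lambda+\beta)$. For $1\le k<M/2$, let
\[
x_{j,j+k}=x_{j+k,j}:=g_j+\dots+g_{j+k-1}.
\]
Define the real symmetric matrix $A$ by $A_{jl}=1/x_{jl}$ if $0<|j-l|<M/2$, and $A_{jl}=0$ otherwise. The following proposition is the heart of the proof.

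\begin{proposition}\label{corr}
For every trigonometric polynomial $\phi$ there are random vectors $h\in\mathbb C^M$ such that $\E\|h\|^2\le C$, $\E\frac1n\sum_j|h_j-\phi_j|\to0$, and
\begin{equation}\label{resid}
\E\Big\|\frac1{4\pi}(\lambda-A)h-\Big[\Big(\beta+\sigma-\frac1{2\pi}\log\frac L2+\cL\Big)\phi\Big]^M\Big\|^2\to0 .
\end{equation}
\end{proposition}

The proof is in Section \ref{pf-corr}. For $0<|j-l|<M/2$, we have
\[
\frac1{n|s_j-s_l|}=\frac{\Theta}{\min(x_{jl},M\Theta-x_{jl})}.
\]
By the law of large numbers, this differs from $\Theta A_{jl}$ by $o(1/M)$, uniformly in $j,l$ and in probability. The entries with $|j-l|=M/2$ are $O(1/M)$, and there is at most one in each row. Hence $\|K_M-\frac\Theta{4\pi}A-\cR_M\|\to0$ in probability.

Moreover $(\Theta-1)\lambda\to0$ in probability. By the $\ell^1$ convergence of $h$, also $\|\cR_Mh-(\cR\phi)^M\|\to0$ in probability. Thus \eqref{Q} and \eqref{resid} give
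\[
\big\|(\Lambda+\beta-K_M)h-[(\beta+\sigma-\cQ)\phi]^M\big\|\to0\quad\text{in probability}.
\]

Let $f\in C(\T)$ and $\epsilon>0$. By Lemma \ref{limit}, we can choose $\phi$ with $\|(\beta+\sigma-\cQ)\phi-f\|\le\epsilon$. Then $\phi$ is within $C\epsilon$ of $(\beta+\sigma-\cQ)^{-1}f$. By \eqref{diss}, $h$ is within $C\epsilon+o(1)$ of $(\Lambda+\beta-K_M)^{-1}f^M$. Since $(h,\tilde f^M)\to(\phi,\tilde f)$, we obtain \eqref{goal}, and part (2) is proved.

\subsection{Lossless random wires}\label{lossless}

\begin{lemma}\label{hol}
Let $\zeta=0$ and let the bubbles be disjoint. The scattering operator extends holomorphically in $\omega$ to a neighborhood of $\{|\omega-\omega_*|\le\omega_*/4,\ \im\omega\ge0\}$. On this set it is bounded by a constant independent of $M$, $a$ and the positions.
\end{lemma}

The proof is in Section \ref{pf-hol}. Let $\widetilde S_M(\beta)$ be the value of this extension at
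\[
\omega=\omega_*\big(1+a\cp(B)\,n(\Lambda+\beta)\big)^{-1/2}.
\]
For large $M$, it is holomorphic and uniformly bounded on the closed lower half-disc with diameter $\cI$, and it equals $S_M(\beta)$ on $\cI$. For $\im\beta<0$, Proposition \ref{red} leads to the same algebraic system as in Section \ref{lossy}. Hence $\|\widetilde S_M(\beta)-S_{\beta+\sigma}\|\to0$ in probability.

The function $S_{\beta+\sigma}$ is also holomorphic on the closed half-disc, by Lemma \ref{limit}. By Cauchy's theorem, we may move the integral in \eqref{weak} to the semicircle. There its expected norm tends to zero by dominated convergence. This proves \eqref{weak}.

Since $S_M(\beta)$ is unitary,
\[
\|S_M\psi-S_{\beta+\sigma}\psi\|^2=\|\psi\|^2+\|S_{\beta+\sigma}\psi\|^2-2\re(S_M\psi,S_{\beta+\sigma}\psi).
\]
We approximate the continuous function $\beta\mapsto S_{\beta+\sigma}\psi$ by step functions and apply \eqref{weak} on subintervals. It follows that the integral over $\cI$ tends to $\int_\cI(\|\psi\|^2-\|S_{\beta+\sigma}\psi\|^2)\,d\beta$. Now \eqref{energy} gives \eqref{fluct}, and part (3) is proved.

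\subsection{Frequencies outside the window}
Let $K:=K_M-\Lambda$ and $f\in C(\T)$. For $N>0$, put $f_N:=-iN(-iN-K)^{-1}f^M$. By \eqref{diss}, $\|f_N\|\le\|f^M\|$, and therefore $\|Kf_N\|\le2N\|f^M\|$. By \eqref{goal},
\[
\|f^M-f_N\|^2\le2\re(f^M-f_N,f^M)\to2\re\big(f+iN(-iN+\sigma-\cQ)^{-1}f,f\big).
\]
The right-hand side tends to zero as $N\to\infty$, because $\sigma-\cQ$ is a bounded perturbation of a self-adjoint operator.

Now let $\im\beta<0$ and $z=\beta_M+\beta$. For fixed $N$,
\[
(z-K)^{-1}f_N=z^{-1}\big[f_N+(z-K)^{-1}Kf_N\big]\to0 .
\]
Together with \eqref{diss}, this gives $\|(z-K)^{-1}f^M\|\to0$. By Proposition \ref{red}, $\|\widetilde S_M(\beta_M+\beta)-I\|\to0$. The contour argument of Section \ref{lossless} yields $\int_\cI(S_M(\beta_M+\beta)-I)\,d\beta\to0$. Part (4) follows, since $\|S\psi-\psi\|^2=2\re(\psi-S\psi,\psi)$ for unitary $S$. \qed

\section{Proofs of the auxiliary results}\label{aux}

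\subsection{Proof of Proposition \ref{red}}\label{pf-red}
Since $nd\le1$, we have $an\le a/d\le\varepsilon$. Moreover $|z_j-z_l|\ge C^{-1}|s_j-s_l|$, so the bubbles are disjoint. Put $\delta=\rho_b/\rho_0$ and $\kappa_b^2=\omega^2\rho_b/(k_b(1-i\zeta))$.

We use standard properties of layer potentials on Lipschitz boundaries \cite{McLean}. All operators below act between the spaces $H^{\pm1/2}(\partial B)$, and $\langle\cdot,\cdot\rangle$ is the duality pairing. For small $\mu\ne0$, let $V_\mu$ be the single layer operator of $\Delta+\mu^2$ on $\partial B$. Let $\mathcal D_\mu$ be the interior Dirichlet-to-Neumann map, and let $\mathcal N_\mu=\mathcal D_\mu^{-1}$. Then
\begin{equation}\label{maps}
V_\mu=V_0+O(\mu),\qquad\mathcal D_\mu=O(1),\qquad\mathcal D_\mu1=O(\mu^2),\qquad
\mathcal N_\mu=-\frac{\langle\cdot,1\rangle}{\mu^2|B|}+O(1).
\end{equation}
The last formula is obtained by separating the constant Neumann eigenfunction.

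Outside the bubbles, we seek the solution in the form
\[
U(x)=e^{i\kappa_0x\cdot\theta}+a\sum_l\int_{\partial B}\Phi_{\kappa_0}(x,z_l+aO_lX)\varphi_l(X)\,d\sigma(X).
\]
Let $p_j(X):=U(z_j+aO_jX)$ for $X\in\partial B$. Inside $D_j$, we take the solution of $\Delta u+\kappa_b^2u=0$ with trace $p_j$. The function $U$ solves the background equation in $D_j$ as well. By the jump relation, the transmission condition is therefore $\varphi_j=(\mathcal D_{a\kappa_0}-\delta^{-1}\mathcal D_{a\kappa_b})p_j$.

By \eqref{maps}, the operators $\mathcal D_{a\kappa_0}\mathcal N_{a\kappa_b}$ and $\delta\mathcal N_{a\kappa_b}$ are bounded. So this condition is equivalent to
\[
p_j=-\delta\mathcal N_{a\kappa_b}\big(I-\delta\mathcal D_{a\kappa_0}\mathcal N_{a\kappa_b}\big)^{-1}\varphi_j
=\Big(\frac1{\cp(B)}+a\alpha\Big)q_j+O(a^2)\varphi_j ,
\]
where $q_j:=\langle\varphi_j,1\rangle$ and we used \eqref{alpha}.

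For $l\ne j$, the kernel
\[
a\big[\Phi_{\kappa_0}(z_j+aO_jX,z_l+aO_lX')-\Phi_{\kappa_0}(z_j,z_l)\big]
\]
has norm at most $Ca^2|z_j-z_l|^{-2}$ in $C^2(\overline B\times\overline B)$. The same bound then holds for its norm as an operator from $H^{-1/2}$ to $H^{1/2}$. Since $\sum_{l\neq j}|z_j-z_l|^{-2}\le Cd^{-2}$, Schur's test reduces the problem to
\begin{equation}\label{sys}
\Big(\frac1{\cp(B)}+a\alpha\Big)q_j-V_0\varphi_j-a\sum_{l\ne j}\Phi_{\kappa_0}(z_j,z_l)q_l-(\mathcal E\varphi)_j=e^{i\kappa_0z_j\cdot\theta}+O(a).
\end{equation}
Here $\|\mathcal E\|\le C(a+a^2d^{-2})\le Can\varepsilon$, for the $\ell^2$ norms normalized by $1/n$.

Let $e$ be the equilibrium density, so that $\langle e,1\rangle=1$ and $V_0e=1/\cp(B)$. Write $\varphi_j=q_je+\varphi_j'$, where $\langle\varphi_j',1\rangle=0$. The operator $V_0$ is an isomorphism from the densities of mean zero onto $H^{1/2}$ modulo constants. Reading \eqref{sys} modulo constants, we therefore determine $\varphi'$ as an affine function of $q$, with $\|\varphi'\|\le C(an\varepsilon\|q\|+a)$.

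Next we pair \eqref{sys} with $e$, use $\langle e,V_0\varphi_j'\rangle=0$, and put $h=anq$. Replacing $\kappa_0$ by $\kappa_*$ changes each $\Phi_{\kappa_0}(z_j,z_l)$ by $O(\varepsilon)$. We obtain
\[
(\alpha/n-K_M-E)h=f_\theta^M+r,\qquad\|E\|+\|r\|\le C\varepsilon .
\]
For small $\varepsilon$ this system is solvable, and $h=(\alpha/n-K_M)^{-1}f_\theta^M+O(\varepsilon)$. It thus produces the solution of \eqref{model}, which is unique. Finally, $an\|\varphi\|\le C$, so
\[
u^\infty=\frac a{4\pi}\sum_j\big\langle\varphi_j,e^{-i\kappa_0\hat x\cdot(z_j+aO_j\,\cdot)}\big\rangle
=\frac1{4\pi}(h,f_{\hat x}^M)+O(\varepsilon).\qquad\qed
\]

\subsection{Proof of Lemma \ref{limit}}\label{pf-limit}
The function $e^{2\pi ims/L}$ is an eigenfunction of $\cL$, with eigenvalue
\[
\frac1{2\pi}\int_0^{L/2}\frac{1-\cos(2\pi mr/L)}r\,dr=\frac1{2\pi}\log(1+|m|)+O(1).
\]
This proves the first assertion. By \eqref{Q}, it also shows that $b-\cQ$ is Fredholm of index zero. The kernel of $HH^*$ is $4\pi\sin(\kappa_*r)/(\kappa_*r)$, with $r=|\gamma(s)-\gamma(s')|$. Hence
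\begin{equation}\label{imQ}
\im(\cQ\phi,\phi)=\frac{\kappa_*}{16\pi^2}\|H^*\phi\|^2 .
\end{equation}

If $(b-\cQ)\phi=0$, then \eqref{imQ} and $\im b\le0$ give $H^*\phi=0$. So the potential $\int\Phi_{\kappa_*}(x,\gamma(s))\phi(s)\,ds$ has zero far field. By Rellich's lemma and analyticity, it vanishes off the curve. It is locally integrable, so it vanishes as a distribution. Applying $\Delta+\kappa_*^2$ gives $\phi=0$.

For \eqref{energy}, put $\phi=(b-\cQ)^{-1}H\psi$. Then
\[
\|S_b\psi\|^2=\|\psi\|^2-\frac{\kappa_*}{4\pi^2}\im\big(\phi,(b-\cQ)\phi\big)+\frac{\kappa_*^2}{64\pi^4}\|H^*\phi\|^2 ,
\]
and \eqref{imQ} gives the result. \qed

\subsection{Two estimates for the random gaps}
In this section and the next, we write $\ell:=\re\lambda$ and $\eta:=|\im\lambda|$. Thus $\eta>0$ is fixed, $\ell\sim2\log n$, and $\tau\ell\to c$. Every power of $\ell$ is $o(M)$. We put
\[
\epsilon_1:=\frac{\log\ell}{\ell},\qquad\epsilon_2:=1,
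\]
and we denote by $\|\cdot\|_q$ the $L^q$ norm on the probability space.

\begin{lemma}\label{cluster}
Fix $m\ge2$. For $\mathbf g\in(0,\infty)^{m-1}$, let $A(\mathbf g)$ be the matrix of inverse distances of $m$ points on a line with consecutive gaps $\mathbf g$, with zero diagonal. For $q=1,2$ and $0<t\le1$,
\[
\int_{(0,t)^{m-1}}\big\|\lambda(\lambda-A(\mathbf g))^{-1}-I\big\|^q\,d\mathbf g\le C_m\,t^{m-2}\epsilon_q .
\]
\end{lemma}

\begin{proof}
The integrand is at most $F(\mathbf g):=\sum_\mu|\mu/(\lambda-\mu)|^q$, where the sum runs over the eigenvalues of $A(\mathbf g)$. For $\vartheta\in[1,2]$, a change of variables gives
\[
\int_{(0,t)^{m-1}}F(\mathbf g)\,d\mathbf g\le2^{m-1}\int_{(0,t)^{m-1}}F(\vartheta\mathbf g)\,d\mathbf g .
\]
We average this inequality over $\vartheta$. Since $A(\vartheta\mathbf g)=A(\mathbf g)/\vartheta$, we must estimate
\[
Y(\mu):=\int_1^2\Big|\frac{\mu}{\vartheta\lambda-\mu}\Big|^qd\vartheta,\qquad\text{where}\quad
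|\vartheta\lambda-\mu|^2\ge(\vartheta\ell-\mu)^2+\eta^2 .
\]
If $|\mu|\le\ell/2$, then $Y(\mu)\le(2|\mu|/\ell)^q$. If $|\mu|\ge4\ell$, then $Y(\mu)\le2^q$. If $|\mu|\le4\ell$, then
\[
Y(\mu)\le\frac{(4\ell)^q}{\ell}\int_{-6\ell}^{6\ell}\frac{du}{(u^2+\eta^2)^{q/2}}\le C\ell\epsilon_q .
\]

Let $r$ be the smallest component of $\mathbf g$, so that $|\mu|\le m/r$. Then $\int_1^2F(\vartheta\mathbf g)\,d\vartheta$ is at most $C(\ell r)^{-q}$ if $r\ge2m/\ell$, and at most $C\ell\epsilon_q$ otherwise. The image of Lebesgue measure on $(0,t)^{m-1}$ under $\mathbf g\mapsto r$ has density at most $mt^{m-2}$. Integrating in $r$ proves the lemma.
\end{proof}

We call a sequence $(u_j)$ \emph{stationary} if $u_j$ is a fixed function of the gaps shifted by $j$.

\begin{lemma}\label{far}
Let $(u_j)$ be stationary, with $|u_j|\le U$. Assume that $u_j$ depends only on the gaps $g_l$ with $|l-j|\le r$, where $r\ge1$. For $\varrho\ge5$ and deterministic numbers $|\phi_k|\le1$,
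\[
\Big\|\sum_{\varrho<|k|<M/2}\phi_k\Big(\frac{u_k}{x_{0k}}-\frac{\E u_0}{|k|}\Big)\Big\|_2\le CU\sqrt{r/\varrho}.
\]
\end{lemma}

\begin{proof}
For $|k|\ge5$ we have $\|x_{0k}-|k|\|_4\le C|k|^{1/2}$ and $\|x_{0k}^{-1}\|_4\le C/|k|$. Hence $\|x_{0k}^{-1}-|k|^{-1}\|_2\le C|k|^{-3/2}$, and replacing $x_{0k}$ by $|k|$ costs $CU\varrho^{-1/2}$. The remaining sum is centered, and terms at cyclic distance larger than $2r$ are independent. Its variance is therefore at most $CrU^2\sum_{k>\varrho}k^{-2}$.
\end{proof}

\subsection{Proof of Proposition \ref{corr}}\label{pf-corr}
We fix the parameters
\[
t:=\ell^{-1/20},\qquad m_0:=2000,\qquad R:=\lceil\ell^4\rceil,\qquad R':=\lceil\ell^{18}\rceil .
\]

\emph{Step 1: the construction.} Call a gap \emph{short} if it is less than $t$. This happens with probability $p$, and $p/t\to1$. A \emph{cluster} is a maximal run of indices joined by short gaps. It is \emph{small} if it has at most $m_0$ points, and \emph{large} otherwise.

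Write $A=A_0+A_1$, where $A_0$ keeps the entries $A_{jl}$ for which all the gaps composing $x_{jl}$ are short. Then $A_0$ is block diagonal over the clusters, and $0\le(A_1)_{jl}\le1/t$. Let $T$ be the block diagonal matrix equal to $(\lambda-A_0)^{-1}$ on the small clusters and to $0$ on the large ones. Then $\|T\|\le1/\eta$. Define
\[
w:=\lambda T\mathbf 1,\qquad
\xi_j:=\sum_{0<|k|\le R}(A_1)_{j,j+k}\,w_{j+k},\qquad
v:=T\xi,\qquad y:=w+v .
\]
These sequences are stationary. For large $M$ we have $|w_j|\le C\ell$ and $|\xi_j|+|v_j|\le\ell^6$. The variable $w_j$ depends only on the gaps within distance $m_0+1$ of $j$, and $v_j$ depends only on those within distance $2R$.

Let $\cG$ be the event that no large cluster meets $\{|j|\le R'+m_0\}$. Its complement has probability at most $CR'p^{m_0}\le C\ell^{-82}$. A variable bounded by $\ell^{30}$ therefore has $L^2$ norm $O(\ell^{-11})$ on $\cG^c$. We use this below without further comment.

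On $\cG$, any $m_0$ consecutive gaps in this range include one that is not short. Hence
\begin{equation}\label{A1}
(A_1)_{jk}\le\frac{2m_0}{t|j-k|}\qquad\text{on }\cG,\quad\text{for }|j|,|k|\le R'+m_0,\ j\neq k .
\end{equation}
By Minkowski's inequality, for every stationary sequence with $|u_j|\le\ell^6$ and for $q=1,2$,
\begin{equation}\label{near}
\Big\|\sum_{0<|k|\le R'}(A_1)_{0k}|u_k|\Big\|_q\le C\,\frac{\log\ell}t\,\|u_0\|_q+o(1).
\end{equation}

\emph{Step 2: the size of $w$ and $v$.} Let $\cF$ be the $\sigma$-field that records which gaps are short. Given $\cF$, the gaps are independent, and the short ones have density at most $4/t$ on $(0,t)$.

For a small cluster $J$, let $N_J$ be the norm of the block of $\lambda T-I$ on $J$. It vanishes if $J$ is a single point. By Lemma \ref{cluster},
\begin{equation}\label{NJ}
\E[N_J^q\mid\cF]\le C\epsilon_q/t,\qquad q=1,2 .
\end{equation}
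Let $J_0$ be the cluster of $0$. It has at least two points with probability $O(t)$, and at least three points with probability $O(t^2)$. Since $|w_j-1|\le CN_J$ on a small cluster $J$, we get
\begin{equation}\label{w}
\begin{gathered}
\E|w_0-1|\le C\epsilon_1,\qquad\E\big[|w_0-1|\,;\,|J_0|\ge3\big]\le Ct\epsilon_1,\\
\E|w_0|^2\le C,\qquad\E\big[|w_k|^2\mid\cF\big]\le C/t .
\end{gathered}
\end{equation}

On $\cG$, the identity $\lambda v-\xi=(\lambda T-I)\xi$ and \eqref{A1} give
\[
|\lambda v_0-\xi_0|\le CN_{J_0}\,\Xi,\qquad
\Xi:=\frac1t\sum_{k\notin J_0,\ |k|\le R+m_0}\frac{|w_k|}{|k|}.
\]
Given $\cF$, the variable $N_{J_0}$ depends only on the gaps inside $J_0$, while $\Xi$ depends only on gaps inside the other clusters. They are thus conditionally independent. Moreover, $\E[\Xi^2\mid\cF]\le Ct^{-3}\log^2\ell$ by \eqref{w}. Together with \eqref{NJ}, this yields
\begin{equation}\label{v1}
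\E|\lambda v_0-\xi_0|\le C\epsilon_1t^{-5/2}\log\ell+o(1)\to0,\qquad
\|\lambda v_0-\xi_0\|_2\le Ct^{-2}\log\ell .
\end{equation}
By \eqref{near}, $\|\xi_0\|_2\le Ct^{-1}\log\ell$. Therefore
\begin{equation}\label{v2}
\|v_0\|_2\le C\ell^{-9/10}\log\ell .
\end{equation}

\emph{Step 3: the mean of $y$.} Put $Z:=\lambda(\E y_0-1)$. We claim that
\begin{equation}\label{Z}
Z=2\log R+2\log\ell-4\pi\sigma+o(1).
\end{equation}
By \eqref{v1}, $Z=\lambda\E(w_0-1)+\E\xi_0+o(1)$.

We have $w_0=1$ if $J_0$ is a single point. If $J_0$ is a pair with gap $g$, then $\lambda(w_0-1)=(g-1/\lambda)^{-1}$. Larger clusters contribute $O(t\log\ell)$, by \eqref{w}. Also $\E|g_0-1/\lambda|^{-1}\le C\log\ell$, because $g_0$ has a bounded density and $\im(1/\lambda)=\eta/|\lambda|^2$. Hence
\[
\lambda\E(w_0-1)=2(1-p)^2\,\E\Big[\frac1{g_0-1/\lambda};g_0<t\Big]+o(1)
=2\E\Big[\frac1{g_0-1/\lambda};g_0<t\Big]+o(1).
\]

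By \eqref{near} and \eqref{w}, we may replace $w$ by $\mathbf 1$ in $\E\xi_0$, with an error $o(1)$. For $k\ge2$,
\[
\E(A_0)_{0k}\le p^{k-2}\,\E\big[(g_0+g_1)^{-1};\,g_0,g_1<t\big]\le Ctp^{k-2}.
\]
It follows that
\[
\E\xi_0=2\E[g_0^{-1};g_0\ge t]+2\sum_{k=2}^R\E x_{0k}^{-1}+o(1).
\]
For $g\ge t$ we have $|g^{-1}-(g-1/\lambda)^{-1}|\le C/(\ell t^2)$. Adding the two contributions gives
\begin{equation}\label{Z2}
Z=2\E\frac1{g_0-1/\lambda}+2\sum_{k=2}^R\E\frac1{x_{0k}}+o(1).
\end{equation}

Write $x_{0k}=k\tau+(1-\tau)G_k$, where $G_k=e_0+\dots+e_{k-1}$, so that $\E G_k^{-1}=1/(k-1)$. The difference $|x_{0k}^{-1}-G_k^{-1}|$ is at most $2\tau|G_k-k|G_k^{-2}$. For $k\ge3$, this has mean at most $C\tau k^{-3/2}$. For $k=2$, the mean of the difference tends to zero by dominated convergence. So the sum in \eqref{Z2} equals $\log R+\gamma_E+o(1)$.

Next put $z:=(\tau-1/\lambda)/(1-\tau)$. Then $\im z<0$ and $\ell z\to c-1\ne0$. The expansion of the exponential integral at the origin gives
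\[
\E\frac1{g_0-1/\lambda}=\frac1{1-\tau}\int_0^\infty\frac{e^{-u}\,du}{u+z}=-\log z-\gamma_E+o(1),
\]
with the principal branch of the logarithm. Finally,
\[
\log(\ell z)\to\log|c-1|-i\pi\mathbf 1_{c<1}=2\pi\sigma .
\]
This proves \eqref{Z}.

\emph{Step 4: the residual.} Let $h$ be the image under $T$ of the vector with entries $\phi_j(\lambda+\xi_j)$. Since $\phi$ varies by $O(1/M)$ over a small cluster,
\begin{equation}\label{h}
h_j=\phi_jy_j+O(\ell^6/M).
\end{equation}
The first two assertions of the proposition follow from \eqref{h}, \eqref{w} and \eqref{v2}.

Below, $o_2(1)$ denotes a variable whose $L^2$ norm tends to zero uniformly in $j$. The entry $((\lambda-A_0)h)_j$ equals $\phi_j(\lambda+\xi_j)$ on the small clusters and vanishes on the large ones. Thus
\begin{equation}\label{A0h}
((\lambda-A_0)h)_j=\lambda\phi_j+\phi_j\xi_j+o_2(1).
\end{equation}

The row sums of $A_1$ have $L^2$ norm at most $C(t^{-1}+\log M)$. So in $A_1h$ we may drop the error term of \eqref{h}. Since $w$ and $v$ vanish on the large clusters, we may also replace $A_1$ by $A$ at distances larger than $m_0$. We split $(A_1h)_j$ into four sums over $k$, where $j+k$ is the column index, and we put
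\[
F_j:=\sum_{R<|k|<M/2}\frac{\phi_{j+k}}{|k|}.
\]
\begin{itemize}
\item The terms containing $w$ with $|k|\le R$ add up to $\phi_j\xi_j+o_2(1)$, because $\phi_{j+k}-\phi_j=O(R/M)$.
\item The terms containing $w$ with $|k|>R$ add up to $F_j\,\E w_0+o_2(1)$. Indeed, Lemma \ref{far} bounds the error by $C\ell R^{-1/2}\le C/\ell$.
\item The terms containing $v$ with $|k|\le R'$ add up to $o_2(1)$, by \eqref{near} and \eqref{v2}.
\item The terms containing $v$ with $|k|>R'$ add up to $F_j\,\E v_0+o_2(1)$. Indeed, Lemma \ref{far} bounds the error by $C\ell^6(R/R')^{1/2}\le C/\ell$. The terms of $F_j$ with $R<|k|\le R'$ contribute $O(|\E v_0|\log\ell)=o(1)$.
\end{itemize}
Subtracting these sums from \eqref{A0h}, we see that the terms $\phi_j\xi_j$ cancel:
\begin{equation}\label{res}
((\lambda-A)h)_j=\lambda\phi_j-(1+Z/\lambda)F_j+o_2(1).
\end{equation}

By convergence of Riemann sums,
\[
F_j=2\phi_j\log\frac M{2R}-4\pi\,\cL\phi(j/n)+o(1).
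\]
Here $2\log(M/2R)=\lambda+O(\log\ell)$, and $Z=O(\log\ell)$. Hence $(Z/\lambda)F_j=Z\phi_j+o(1)$. By \eqref{Z}, and since $\log\ell=\log(2\log n)+o(1)$,
\[
2\log\frac M{2R}+Z=4\pi\Big(\Lambda+\frac1{2\pi}\log\frac L2-\sigma\Big)+o(1).
\]
We insert these relations and $\lambda=4\pi(\Lambda+\beta)$ into \eqref{res}. This gives \eqref{resid}. \qed

\subsection{Proof of Lemma \ref{hol}}\label{pf-hol}
The operator $\mathcal P=-k\nabla\cdot\rho^{-1}\nabla$ is self-adjoint in $L^2(k^{-1}dx)$. Outside a fixed ball containing all the bubbles, it equals $-(k_0/\rho_0)\Delta$. By black box scattering theory \cite[Chapter 4]{DZ}, its cut-off resolvent continues meromorphically in $\omega$ across the positive axis, and real poles come only from compactly supported eigenfunctions. Unique continuation excludes such eigenfunctions. This gives the holomorphic extension.

Let $r=\omega_*/2$, and suppose that $|\omega-\omega_*|\le r$ and $\im\omega>0$. Fix $\chi\in C_c^\infty(\R^3)$ equal to $1$ near the ball, and write $u=(1-\chi)e^{i\kappa_0x\cdot\theta}+\tilde u$. Then $(\mathcal P-\omega^2)\tilde u$ is uniformly bounded and is supported where $\nabla\chi\ne0$. By the spectral theorem, the $L^2$ norm of $\tilde u$ outside the ball is at most $C/\im\omega$.

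Let $\chi_1\in C_c^\infty(\R^3)$ equal $1$ near the support of $\chi$. Then
\[
u^\infty(\hat x,\theta)=\frac1{4\pi}\int e^{-i\kappa_0\hat x\cdot x}\,[\Delta,\chi_1]\tilde u\,dx .
\]
After an integration by parts, we find $\|S_M\|\le C/\im\omega$, where $C$ does not depend on the bubbles. On the real axis, $\|S_M\|=1$.

Consequently $((\omega-\omega_*)^2-r^2)S_M$ is uniformly bounded on the boundary of the upper half-disc of radius $r$. Indeed, on the arc the scalar factor has modulus $2r\im\omega$. By the maximum principle, the same bound holds inside. On the half-disc of radius $r/2$, the scalar factor has modulus at least $3r^2/4$, and the lemma follows. \qed

\end{document}
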